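\documentclass[10pt]{amsart}
\usepackage[letterpaper,textwidth=6.15in,textheight=8.65in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Db}{\mathrm D^b}
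\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Knum}{K_{\mathrm{num}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\phim}{\phi^{-}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stability conditions on twisted derived categories by one tilt]
{Stability conditions on twisted derived categories:\\ a short proof by one tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Zhirui Li's theorem that the derived category of a twisted smooth projective variety, over any field, carries a Bridgeland stability condition with full numerical support.
The only stability conditions taken as given are those of Chunyi Li's construction on projective space.
Finitely many cones produce a bounded $t$-structure on the twisted category, and one tilt of its heart gives the stability condition.
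Full numerical support comes from the choice of the functor to projective space.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stability conditions on triangulated categories were defined by Bridgeland \cite{Bri}.
For a long time the main way to construct them on a variety was to tilt the category of coherent sheaves.
This works on surfaces \cite{BriK3,AB}, and on threefolds it depends on an inequality for the third Chern character \cite{BMT}.

In January 2026, Chunyi Li \cite{CLi} settled the existence problem for smooth complex projective varieties.
He descended Liu's stability conditions \cite{Liu} from a power of an elliptic curve to $\PP^n$, and then restricted them to subvarieties.
The construction was carried over to arbitrary fields in \cite{LLLMPSZ}, where the full support property and the twisted case were listed as open problems.
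Cheng \cite{Cheng} solved the first.
The second was known in low dimension, for instance by \cite{HMS,HP}, and Zhirui Li solved it in November 2026 with the following result.

\begin{theorem}[{\cite[Theorem~1.1]{ZLi}}]\label{thm:main}
Let $k$ be any field, $X$ a nonempty smooth projective $k$-scheme, and $\alpha\in\operatorname{Br}(X)$.
There is a Bridgeland stability condition on $\Db(X,\alpha)$ whose support property holds on the whole lattice $\Knum(\Db(X,\alpha))$.
\end{theorem}

The proof in \cite{ZLi} starts from a stability condition on $X$ whose phases change little under tensoring with an Azumaya algebra.
It generates $t$-structures on an Ind-completion, shows with noetherian hearts that they preserve coherence, and assembles them into an auxiliary slicing.
That slicing is then corrected by adapting the deformation argument of \cite[Section~7]{Bri}.
Full support is imported from \cite{Cheng} through a comparison of twisted and untwisted Grothendieck groups.
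It is reported in \cite{ZLi} that Ziqi Liu and at least one other person obtained similar results independently; we have not seen their arguments.

Our purpose is to give a simpler proof.
It needs no Ind-completion, noetherian heart, auxiliary slicing or deformation of a slicing.
It uses neither stability conditions on $X$ nor Cheng's theorem, and no result of \cite{ZLi} is assumed.
The main step is the following criterion, in which $\phim$ is the least Harder--Narasimhan phase and $m_\sigma$ is the mass.

\begin{theorem}\label{thm:induce}
Let $\cM$ be an essentially small abelian category and $\DD=\Db(\cM)$.
Let $U:\DD\to\Db(\PP^n_k)$ be induced by an exact faithful functor $\cM\to\Coh(\PP^n_k)$, and assume that $U$ has a left adjoint $L$.
Let $\sigma=(Z,\cP)$ be a stability condition on $\Db(\PP^n_k)$ such that $Z$ takes values in $\Z[i]$ and
\begin{equation}\label{eq:hyp}
\phim(ULF)\geq\phim(F)-\tfrac18\qquad\text{for all }F\in\Db(\PP^n_k).
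\end{equation}
Then $\DD$ has a pre-stability condition $\tau$ with central charge $W=Z\circ U$ such that
\begin{equation}\label{eq:mass}
m_\sigma(UE)\leq 6\,|W(E)|\qquad\text{for every $\tau$-semistable }E.
\end{equation}
\end{theorem}

Here is the plan.
In Proposition~\ref{prop:cuts} we truncate an object $M\in\DD$ near a phase $c$ by repeatedly coning off $LF\to M$, where $F$ is the part of $UM$ above $c$.
An elementary mass inequality, Lemma~\ref{lem:mass}, shows that the remaining part of $UM$ stops changing after finitely many steps.
The cut at $c=-\frac12$ gives a heart $\BB$, which we tilt according to the sign of $\Im W$.
The same inequality shows that this tilt exists and that $W$ has the Harder--Narasimhan property on it.
This proves Theorem~\ref{thm:induce}.

For Theorem~\ref{thm:main} we embed $\iota:X\hookrightarrow\PP^n_k$ and take $U=\iota_*\mathcal Hom(V,-)$, where $V$ is a twisted vector bundle with enough direct summands to detect all numerical classes.
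Then $UL$ is the tensor product with a coherent sheaf on $\PP^n_k$, so the syzygy theorem reduces \eqref{eq:hyp} to line bundles.
The inequality \eqref{eq:mass} bounds the Euler pairing of $E$ with each summand of $V$, and this is the full support property.

Several ingredients come from earlier work.
Without the error term, \eqref{eq:hyp} is Polishchuk's condition for inducing stability conditions \cite{Pol}; see also \cite{MMS}.
Allowing a small error, while keeping the charge $Z\circ U$ and the coaisles $U^{-1}\cP(\leq c)$, is the idea of \cite{ZLi}.
So is deducing support from an inequality like \eqref{eq:mass}.
Our tower of cones is a version of the usual construction of generated $t$-structures \cite{AJS}.
Torsion pairs defined by a linear form are familiar in finite length categories \cite[Section~3]{BKT}.
Bounding the charges of subobjects by a mass, in order to obtain Harder--Narasimhan filtrations, follows Bayer \cite{Bayer}.
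What we add is the finite termination argument, the replacement of the slicing and its correction by a single tilt, and the choice of $U$.

\begin{remark}
Theorem~\ref{thm:induce} also applies to any coherent sheaf of algebras $\cA$ on any projective $k$-scheme $X\subseteq\PP^n_k$.
Take for $U$ the forgetful functor to $\PP^n_k$, put $L=\cA\lotimes_{\OO_{\PP^n}}(-)$, and use Proposition~\ref{prop:phase}.
This gives a stability condition on $\Db(\Coh(X,\cA))$ with respect to the lattice $K_0(\PP^n_k)$; compare the question on singular schemes in \cite[Remark~3.7]{ZLi}.
We do not revisit the two complements to Theorem~\ref{thm:main} proved in \cite{ZLi}, namely geometricity and the mass--Hom bound.
\end{remark}

\section{Preliminaries}

\subsection{Stability conditions and mass}

We use the terminology of \cite{Bri}.
A \emph{pre-stability condition} $\sigma=(Z,\cP)$ on a triangulated category $\CC$ consists of a slicing $\cP$ and a homomorphism $Z:K_0(\CC)\to\C$ sending the nonzero objects of $\cP(\phi)$ into $\R_{>0}e^{i\pi\phi}$.
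By \cite[Proposition~5.3]{Bri}, it is equivalent to give the heart of a bounded $t$-structure and a stability function on it with the Harder--Narasimhan (HN) property.
Given a homomorphism $v$ from $K_0(\CC)$ to a lattice $\Lambda$ of finite rank, $\sigma$ is a \emph{stability condition with respect to $\Lambda$} if $Z$ factors through $v$ and the \emph{support property} holds: for some norm on $\Lambda_\R$ and some constant $C$, all semistable $F$ satisfy $\|v(F)\|\leq C|Z(F)|$.
Local finiteness is then automatic.
\emph{Full numerical support} refers to $\Lambda=\Knum(\CC)$, the quotient of $K_0(\CC)$ by the common kernel of the Euler pairings $\chi(T,-)$, $T\in\CC$.

The \emph{fibre} of a morphism is its cone shifted by $[-1]$.
We put $\phim(0)=+\infty$.
If $F$ has HN factors $F_j$ of phases $\phi_j$, its mass is $m_\sigma(F)=\sum_j|Z(F_j)|$; mass is additive on direct sums.
For $t\in\R$ we use the additive function
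\begin{equation}\label{eq:ell}
\ell_t(F)=\Im\bigl(e^{-i\pi t}Z(F)\bigr)=\sum_j|Z(F_j)|\sin\pi(\phi_j-t).
\end{equation}
Thus $\ell_0=\Im Z$ and $\ell_{1/2}=-\Re Z$.
The function $\ell_t$ is positive on the nonzero objects of $\cP((t,t+1))$ and negative on those of $\cP((t-1,t))$.
For $0\leq w<\frac12$, formula \eqref{eq:ell} also gives
\begin{equation}\label{eq:sector}
|Z(F)|\geq\ell_{s-1/2}(F)\geq\cos(\pi w)\,m_\sigma(F)\qquad\text{for }F\in\cP([s-w,s+w]).
\end{equation}

The next inequality is behind every finiteness statement in the proof of Theorem~\ref{thm:induce}.

\begin{lemma}\label{lem:mass}
Let $S\to F\to Q$ be a distinguished triangle with $S\in\cP((t-1,t+1])$ and $Q\in\cP(\leq t+1)$.
Then $\ell_t(S)\leq m_\sigma(F)$.
\end{lemma}

\begin{proof}
Take cohomology with respect to the heart $\cP((t,t+1])$, on which $\ell_t\geq0$.
Since $H^{-1}(Q)=0$, the map $H^0(S)\to H^0(F)$ is injective.
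The HN factors of $H^0(F)$ are among those of $F$.
Hence
\[
\ell_t(S)=\ell_t(H^0S)-\ell_t(H^1S)\leq\ell_t(H^0S)\leq\ell_t(H^0F)\leq m_\sigma(F).\qedhere
\]
\end{proof}

\subsection{Stability conditions on projective space}

From now on $\CC=\Db(\PP^n_k)$ with $n\geq1$, and stability conditions on $\CC$ are taken with respect to $K_0(\CC)\simeq\Z^{n+1}$.
Let $H$ be the hyperplane class.
Fix an elliptic curve $\mathsf E$ over $k$, and let $g:\mathsf E^n\to\PP^n_k$ be the finite flat quotient map by $(\Z/2)^n\rtimes\mathfrak S_n$.
Write $[q]$ for multiplication by $q$ on $\mathsf E^n$.
The distance between two slicings is the supremum, over all nonzero objects, of the differences between their greatest HN phases and between their least HN phases.

The following is the only existence theorem that we quote.
It is the construction of \cite{Liu,CLi}, in the form given over an arbitrary field in \cite{LLLMPSZ}.

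\begin{theorem}[{\cite[Proposition~4.5, (4.5), (4.6) and Theorem~5.6]{LLLMPSZ}}]\label{thm:input}
There are slicings $\cP_{a,b}$ of $\Db(\mathsf E^n)$, depending continuously on $(a,b)\in\R_{>0}\times\R$, with the following properties for rational $a$ and $b$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $[q]_*\cP_{q^2a,q^2b}(\phi)\subseteq\cP_{a,b}(\phi)$ for every positive integer $q$ invertible in $k$.
\item $\cP_{a,b}(\phi)\otimes g^*\OO(m)=\cP_{a,b+2m}(\phi)$ for every $m\in\Z$.
\item The subcategories $\{F\in\CC:g^*F\in\cP_{2a,2b}(\phi)\}$ form the slicing of a stability condition on $\CC$ with central charge $-\int e^{-(b+ia)H}\ch(-)$.
\end{enumerate}
\end{theorem}

We also need to know that objects of large phase sit in low cohomological degree.

\begin{lemma}\label{lem:degree}
Let $\cP$ be a slicing of $\CC$ and let $d\in\Z$.
There is $c\in\R$ such that the cohomology sheaves of every $F\in\cP(>c)$ vanish in degrees $\geq d$.
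\end{lemma}

\begin{proof}
Choose $c$ with $\OO(p-n-1)[n-d]\in\cP(\leq c)$ for $0\leq p\leq n$.
By Serre duality, $F\in\cP(>c)$ has $H^j(\PP^n_k,F(-p))=0$ for these $p$ and all $j\geq d$.
Beilinson's resolution of the diagonal exhibits $F$ as an iterated extension of the objects $R\Gamma(F(-p))\otimes\Omega^p(p)[p]$, and these lie in degrees $<d$.
\end{proof}

\section{Phase control and approximate cuts}

\subsection{Uniform phase control for coherent sheaves}

The first half of the next proof is the isogeny argument of \cite{CLi}, as it is used in \cite[Lemma~3.1]{ZLi}.
Over $\C$ an explicit bound is given in \cite[Section~2]{CF}.

\begin{proposition}\label{prop:phase}
Let $\cE$ be a coherent sheaf on $\PP^n_k$ and let $\eps>0$.
There is a stability condition $(Z,\cP)$ on $\CC$ such that $Z$ takes values in $\Z[i]$ and $\phim(\cE\lotimes F)\geq\phim(F)-\eps$ for all $F\in\CC$.
\end{proposition}

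\begin{proof}
Let $q$ be a positive integer invertible in $k$, and take $(Z,\cP)$ from Theorem~\ref{thm:input}(3) with $(a,b)=(q^2/2,0)$.
After multiplying $Z$ by a positive integer, its values lie in $\Z[i]$.
The functor $\Phi=[q]_*g^*$ kills no nonzero object.
It sends $\cP(\phi)$ into $\cP_{1,0}(\phi)$ and $\cP(\phi)\otimes\OO(m)$ into $\cP_{1,2m/q^2}(\phi)$.
So for $F\neq0$, the least phase of $\Phi(F(m))$ is $\phim(F(m))$ with respect to $\cP_{1,0}$, and is $\phim(F)$ with respect to $\cP_{1,2m/q^2}$.
Therefore
\begin{equation}\label{eq:line}
|\phim(F(m))-\phim(F)|\leq\operatorname{dist}(\cP_{1,0},\cP_{1,2m/q^2}).
\end{equation}

By Hilbert's syzygy theorem, $\cE$ has a finite left resolution by finite sums of line bundles $\OO(m)$.
By continuity we can choose $q$ so large that the right side of \eqref{eq:line} is at most $\eps$ for all $m$ that occur.
The claim follows, because $\cE\lotimes F$ is an iterated extension of objects $F(m)[j]$ with these $m$ and with $j\geq0$.
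\end{proof}

\subsection{Cuts by finitely many cones}

In this subsection and in Sections~\ref{subsec:hearts} and~\ref{subsec:tilt}, we assume the hypotheses of Theorem~\ref{thm:induce}.
The functor $U$ commutes with the standard truncations, and $M$ and $UM$ have nonzero standard cohomology in the same degrees.
In particular $UM=0$ implies $M=0$.
For an interval $I$ and a real number $c$, define the extension-closed subcategories
\[
\DD(I)=\{M\in\DD:UM\in\cP(I)\},\qquad
\DD^+_c=\{M\in\DD(>c-\tfrac18):\Hom(M,\DD(\leq c))=0\}.
\]
The next result takes the place of \cite[Lemma~3.4 and Proposition~3.5]{ZLi}.

\begin{proposition}\label{prop:cuts}
For every $c\in\R$ we have $\DD(>c)\subseteq\DD^+_c$, and every $M\in\DD$ lies in a distinguished triangle
\[
M_+\longrightarrow M\longrightarrow M_-,\qquad M_+\in\DD^+_c,\quad M_-\in\DD(\leq c).
\]
Consequently $\DD^+_c\cap\DD(\leq c+1)$ is the heart of a bounded $t$-structure on $\DD$.
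\end{proposition}

\begin{proof}
\emph{Step 1: the tower.}
Starting from $M_0=M$, form distinguished triangles
\begin{equation}\label{eq:tower}
F_j\longrightarrow UM_j\longrightarrow G_j,\qquad\qquad
LF_j\longrightarrow M_j\longrightarrow M_{j+1}.
\end{equation}
The first is the HN truncation with $F_j\in\cP(>c)$ and $G_j\in\cP(\leq c)$, and the map $LF_j\to M_j$ is adjoint to $F_j\to UM_j$.
By \eqref{eq:hyp} and adjunction, $LF_j\in\DD^+_c$.

Let $C_j$ be the cone of the unit $F_j\to ULF_j$.
By \eqref{eq:hyp},
\begin{equation}\label{eq:cone}
\phim(C_j)\geq\phim(F_j)-\tfrac18>c-\tfrac18.
\end{equation}
The octahedral axiom for $F_j\to ULF_j\to UM_j$ gives a triangle $C_j\to G_j\to UM_{j+1}$.
Let $K_j$ be the fibre of the composite $G_j\to UM_{j+1}\to G_{j+1}$.
The octahedral axiom for this composite gives a triangle
\begin{equation}\label{eq:K}
C_j\longrightarrow K_j\longrightarrow F_{j+1}.
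\end{equation}
Hence $K_j\in\cP(>c-\frac18)$.
As $K_j$ is also an extension of $G_j$ by $G_{j+1}[-1]$, we get $K_j\in\cP((c-\frac18,c])$.

\smallskip
\noindent\emph{Step 2: the objects $G_j$ stabilize.}
The fibre of $G_0\to G_r$ is an iterated extension of $K_0,\ldots,K_{r-1}$, so it lies in $\cP((c-\frac18,c])$.
Lemma~\ref{lem:mass} with $t=c-\frac12$ gives
\begin{equation}\label{eq:count}
\sum_{j<r}\ell_{c-1/2}(K_j)\leq m_\sigma(G_0)\qquad\text{for all }r.
\end{equation}
A nonzero object has mass at least $1$, since $Z$ takes values in $\Z[i]$.
By \eqref{eq:sector}, each nonzero $K_j$ thus contributes at least $\cos(\pi/8)$ to the sum.
So there is $j_0$ with $K_j=0$ for all $j\geq j_0$.
For these $j$ we have $G_j\simeq G_{j_0}$, and $F_{j+1}\simeq C_j[1]$ by \eqref{eq:K}.
Then \eqref{eq:cone} gives $\phim(F_{j+1})\geq\phim(F_j)+\frac78$.
By Lemma~\ref{lem:degree},
\begin{equation}\label{eq:escape}
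\text{for each $d\in\Z$, the complex $F_j$ lies in degrees $<d$ for all $j\gg0$.}
\end{equation}

\smallskip
\noindent\emph{Step 3: the inclusion.}
Suppose that $M\in\DD(>c)$, and let $N\in\DD(\leq c)$.
Then $G_0=0$, so all $K_j$ vanish by \eqref{eq:count}.
Hence all $G_j$ vanish and $UM_j\simeq F_j$.
By \eqref{eq:escape}, $\Hom(M_j,N)=0$ for $j\gg0$, for degree reasons.
Each map $\Hom(M_{j+1},N)\to\Hom(M_j,N)$ is surjective, because $\Hom(LF_j,N)=0$.
Thus $\Hom(M,N)=0$, and $M\in\DD^+_c$.

\smallskip
\noindent\emph{Step 4: the triangle.}
For arbitrary $M$, choose $d$ such that $G_{j_0}$ lies in degrees $\geq d$, and then $j\geq j_0$ such that $F_j$ lies in degrees $<d$.
The first triangle of \eqref{eq:tower} is now the standard truncation of $UM_j$ at $d$.
So the standard truncation $M'\to M_j\to M_-$ of $M_j$ at $d$ satisfies $UM'\simeq F_j$ and $UM_-\simeq G_j$.
Thus $M_-\in\DD(\leq c)$, and $M'\in\DD^+_c$ by Step~3.
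The fibre $M_+$ of $M\to M_j\to M_-$ is an iterated extension of $LF_0,\ldots,LF_{j-1},M'$, so it lies in $\DD^+_c$.

Finally, $\DD(\leq c)$ is closed under $[-1]$, and hence $\DD^+_c$ is closed under $[1]$.
The two subcategories therefore define a $t$-structure.
It is bounded, since every object lies in $\DD(>c)[-r]\cap\DD(\leq c)[r]$ for $r\gg0$.
\end{proof}

\section{Tilting and numerical support}

\subsection{Hearts in a bounded range of phases}\label{subsec:hearts}

For $E\in\DD$ we write $\ell_t(E)$ for $\ell_t(UE)=\Im(e^{-i\pi t}W(E))$.
The following lemma will be applied twice, with $t=0$ before the tilt and with $t=\frac12$ after it.

\begin{lemma}\label{lem:heart}
Let $\HH\subseteq\DD((t-\frac34,t+\frac34])$ be the heart of a bounded $t$-structure on $\DD$, and let $E\in\HH$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Every subobject $S$ of $E$ satisfies $\ell_t(S)\leq m_\sigma(UE)$.
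\item If $\ell_t\leq0$ on all subobjects of $E$, then $E\in\DD(\leq t+\frac18)$.
\item If $\ell_t\geq0$ on all quotients of $E$, then $E\in\DD(>t-\frac14)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma~\ref{lem:mass} for the triangle $US\to UE\to U(E/S)$.

Let $c=t\pm\frac18$, and let $E_+\to E\to E_-$ be the triangle of Proposition~\ref{prop:cuts} at $c$.
For $j\geq1$ we have $\HH[-j]\subseteq\DD(\leq c)$ and $\HH[j]\subseteq\DD(>c)\subseteq\DD^+_c$.
Hence $\Hom(E_+,\HH[-j])=0$ and $\Hom(\HH[j],E_-)=0$.
With respect to $\HH$, then, $E_+$ lies in degrees $\leq0$ and $E_-$ in degrees $\geq0$.
The long exact cohomology sequence shows that both lie in $\HH$, so $0\to E_+\to E\to E_-\to0$ is exact in $\HH$.

For (2), take $c=t+\frac18$.
The subobject $E_+$ lies in $\DD((t,t+\frac34])$ and has $\ell_t(E_+)\leq0$, so it is zero, and $E\simeq E_-$.
For (3), take $c=t-\frac18$.
The quotient $E_-$ lies in $\DD((t-\frac34,t-\frac18])$ and has $\ell_t(E_-)\geq0$, so it is zero, and $E\simeq E_+\in\DD(>t-\frac14)$.
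\end{proof}

\subsection{The tilt and a mass estimate}\label{subsec:tilt}

\begin{proof}[Proof of Theorem~\ref{thm:induce}]
\emph{Step 1: a torsion pair.}
Proposition~\ref{prop:cuts} with $c=-\frac12$ gives the heart $\BB\subseteq\DD((-\frac58,\frac12])$ of a bounded $t$-structure.
Put
\begin{align*}
\cT&=\{E\in\BB:\Im W>0\text{ on all nonzero quotients of }E\},\\
\cF&=\{E\in\BB:\Im W\leq0\text{ on all subobjects of }E\}.
\end{align*}
Lemma~\ref{lem:heart} applies to $\BB$ with $t=0$, and gives
\begin{equation}\label{eq:TF}
\cT\subseteq\DD((-\tfrac14,\tfrac12]),\qquad\cF\subseteq\DD((-\tfrac58,\tfrac18]).
\end{equation}
If $F\in\cF$ and $\Im W(F)=0$, then $\Im W\geq0$ on all quotients of $F$, so $F\in\DD((-\frac14,\frac18])$ by Lemma~\ref{lem:heart}(3).
Therefore
\begin{equation}\label{eq:positive}
0\neq F\in\cF,\quad\Im W(F)=0\qquad\Longrightarrow\qquad\Re W(F)>0.
\end{equation}

We claim that $(\cT,\cF)$ is a torsion pair in $\BB$.
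Considering images shows that $\Hom(\cT,\cF)=0$.
Let $E\in\BB$.
On the subobjects of $E$, the function $\Im W$ is integer valued and bounded above by Lemma~\ref{lem:heart}(1), so it attains a maximum.
If $T\subseteq E$ is any maximizer, then $E/T\in\cF$ and $\Im W\geq0$ on all quotients of $T$.
By Lemma~\ref{lem:heart}(3), $T\in\DD((-\frac14,\frac12])$, so $\Re W(T)$ is a nonnegative integer.
Choose a maximizer $T$ for which this integer is least.

Suppose that a nonzero quotient $T/T'$ has $\Im W(T/T')=0$.
Then $T'$ is also a maximizer, so $E/T'$ and its subobject $T/T'$ lie in $\cF$.
By \eqref{eq:positive}, $\Re W(T')<\Re W(T)$, a contradiction.
Hence $T\in\cT$, which proves the claim.

\smallskip
\noindent\emph{Step 2: the stability function.}
By \cite{HRS}, the objects $E$ lying in a triangle $F[1]\to E\to T$ with $F\in\cF$ and $T\in\cT$ form the heart $\HH$ of a bounded $t$-structure.
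For such $E$,
\[
\Im W(E)=\Im W(T)-\Im W(F)\geq0.
\]
If equality holds and $E\neq0$, then $T=0$, and $W(E)=-W(F)\in\R_{<0}$ by \eqref{eq:positive}.
So $W$ is a stability function on $\HH$.
By \eqref{eq:TF} we have $\HH\subseteq\DD((-\frac14,\frac98])$.
Thus Lemma~\ref{lem:heart} applies to $\HH$ with $t=\frac12$, for which $\ell_t=-\Re W$.

\smallskip
\noindent\emph{Step 3: HN filtrations.}
Let $0\neq E\in\HH$.
If $\Im W(E)=0$, then $E$ is semistable of phase $1$.
Otherwise $E$ has phase less than $1$.
By Lemma~\ref{lem:heart}(1), the charges of its subobjects lie in
\[
\{z\in\Z[i]:0\leq\Im z\leq\Im W(E),\ \Re z\geq-m_\sigma(UE)\},
\]
and only finitely many points of this set have phase at least that of $E$.
So there is a nonzero subobject $S\subseteq E$ of greatest phase, and we may choose it with $|W(S)|$ greatest among those of that phase.
Then $S$ is semistable.
Every nonzero subobject of $E/S$ has smaller phase than $S$, since otherwise its preimage in $E$ would contradict the choice of $S$.
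Repeat with $E/S$.
Every factor after the first has phase less than $1$, and so contributes at least $1$ to $\Im W(E)$.
The process therefore ends, and yields an HN filtration.
Hence $(W,\HH)$ defines a pre-stability condition $\tau$.

\smallskip
\noindent\emph{Step 4: the mass estimate.}
It suffices to treat a semistable $E\in\HH$.
If its phase is at most $\frac12$, then $\ell_{1/2}\leq0$ on its subobjects, and $E\in\DD((-\frac14,\frac58])$ by Lemma~\ref{lem:heart}(2).
If its phase exceeds $\frac12$, then $\ell_{1/2}\geq0$ on its quotients, and $E\in\DD((\frac14,\frac98])$ by Lemma~\ref{lem:heart}(3).
Both intervals have length $\frac78$, so \eqref{eq:sector} gives
\[
|W(E)|\geq\cos(7\pi/16)\,m_\sigma(UE)\geq\tfrac16\,m_\sigma(UE).\qedhere
\]
\end{proof}

\subsection{Full numerical support}

Let $X$ and $\alpha$ be as in Theorem~\ref{thm:main}; we do not assume that $X$ is connected.
Choose an Azumaya algebra $\cA$ such that $\alpha$-twisted coherent sheaves are equivalent to coherent left $\cA$-modules, and put $\DD=\Db(\Coh(X,\cA))\simeq\Db(X,\alpha)$.
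By a \emph{twisted bundle} we mean a coherent $\cA$-module that is locally projective over $\cA$, or equivalently locally free over $\OO_X$.

\begin{lemma}\label{lem:test}
There are twisted bundles $V_1,\ldots,V_s$ such that $E\mapsto(\chi(V_j,E))_{j}$ induces an injection $\Knum(\DD)\hookrightarrow\Z^s$.
\end{lemma}

\begin{proof}
Let $\pi:Y\to X$ be the Brauer--Severi scheme of $\cA$, which is smooth and projective over $k$.
Since $\pi^*\alpha=0$ and $R\pi_*\OO_Y=\OO_X$, pullback gives a fully faithful $k$-linear exact functor $\DD\to\Db(Y)$; see \cite{BS}.
So all the functions $\chi(T,-)$ on $K_0(\DD)$ factor through $\Knum(\Db(Y))$.
This group has finite rank \cite[Lemma~12.7]{BLMNPS}, so the functions span a finite-dimensional $\Q$-vector space.

Every coherent $\cA$-module is a quotient of some $\cA(-m)^{\oplus r}$.
As $X$ is regular, it follows that every such module has a finite resolution by twisted bundles.
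The vector space above is therefore spanned by finitely many $\chi(V_j,-)$ with $V_j$ twisted bundles, and their common kernel is the kernel of $K_0(\DD)\to\Knum(\DD)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V_1,\ldots,V_s$ as in Lemma~\ref{lem:test}, and put $V_0=\cA$ and $V=\bigoplus_{j=0}^sV_j$.
Fix a closed embedding $\iota:X\hookrightarrow\PP^n_k$ with $n\geq1$, and set
\[
U_j=\iota_*\mathcal Hom_{\cA}(V_j,-),\qquad U=\bigoplus_{j=0}^sU_j=\iota_*\mathcal Hom_{\cA}(V,-).
\]
On coherent modules $U$ is exact, and it is faithful because $U_0M=\iota_*M$.
The induced functor $\DD\to\CC$ has the left adjoint $LF=V\otimes_{\OO_X}\mathbf L\iota^*F$, which is bounded because $F$ is perfect.
By the projection formula,
\[
ULF\simeq\cE\lotimes F,\qquad\cE=\iota_*\mathcal End_{\cA}(V).
\]
Proposition~\ref{prop:phase} with $\eps=\frac18$ provides $\sigma=(Z,\cP)$ satisfying the hypotheses of Theorem~\ref{thm:induce}.
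Let $\tau$ be the resulting pre-stability condition, with central charge $W=Z\circ U$.

We have $\chi(F,UE)=\chi(LF,E)$, and the Euler form on $K_0(\CC)$ is nondegenerate.
So $U$ sends numerically trivial classes to zero, and $W$ factors through $\Knum(\DD)$.

By Lemma~\ref{lem:test}, $\Knum(\DD)$ is a lattice of finite rank, and $\|v\|=\max_j|\chi(V_j,v)|$ is a norm on $\Knum(\DD)_\R$.
The support property of $\sigma$, applied to HN factors, gives a constant $C$ with $|\chi(\OO_{\PP^n},F)|\leq C\,m_\sigma(F)$ for all $F\in\CC$.
Let $E$ be $\tau$-semistable.
Since $U_jE$ is a direct summand of $UE$, the estimate \eqref{eq:mass} gives
\[
|\chi(V_j,E)|=|\chi(\OO_{\PP^n},U_jE)|\leq C\,m_\sigma(U_jE)\leq C\,m_\sigma(UE)\leq6C\,|W(E)|
\]
for every $j$.
Thus $\|[E]\|\leq6C|W(E)|$, which is the support property on $\Knum(\DD)$.
\end{proof}

\end{document}
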